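\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bHilb}{\mathbf{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\KH}{\mathrm{KH}}

\numberwithin{equation}{section}

\title{Derived categories of Quot schemes of points on surfaces\\
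and obstructions to their decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Quot scheme of length $n$ quotients of a rank $r$ vector
bundle on a smooth surface. Jindal, Kaushik, Monavari, Ricolfi and
Schlegel Mejia asked whether its derived category decomposes
semiorthogonally into those of products of $r$ Hilbert schemes of points,
possibly after passing to derived enhancements, as Toda proved for curves.
We show that the answer is negative. For $r,n\geq 2$ there is no such
decomposition which is local over the symmetric product, whatever the
surface and the enhancements are. For the classical and the standard
derived structures we remove the locality assumption for all affine
surfaces, and for all projective surfaces when $r,n\geq 4$.
\end{abstract}

\section*{Introduction}

In this paper we examine the derived category of the Quot scheme
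$\Quot^n(\E)$ of length $n$ quotients of a locally free sheaf $\E$ of rank
$r$ on a smooth connected quasi-projective complex surface $S$.
For $r=1$ this is the Hilbert scheme $\Hilb^n(S)$.
Many invariants in rank $r$ are determined by those in rank one.
For example, the Euler numbers satisfy
\[
\sum_n e(\Quot^n(\E))\,t^n=\Bigl(\sum_n e(\Hilb^n(S))\,t^n\Bigr)^r .
\]
A product formula for the motivic classes is due to Mozgovoy \cite{Moz}.
Recently Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia
\cite{JKMRS} obtained product formulas for the Poincar\'e and
Hodge-Deligne series, which extend the formula of G\"ottsche \cite{Got}.

When $S$ is replaced by a curve, the factorization holds for categories.
Toda \cite{Tod} proved that there is a semiorthogonal decomposition
\begin{equation}\label{eq-question}
D^b(\Quot^n(\E))=
\bigl\langle D^b(\Hilb^{n_1}(S)\times\cdots\times\Hilb^{n_r}(S))
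\bigm| n_1+\cdots+n_r=n\bigr\rangle \tag{$*$}
\end{equation}
(see also \cite{MN}). It is asked in \cite{JKMRS} whether
\eqref{eq-question} holds for surfaces, possibly after the Quot and
Hilbert schemes are replaced by derived enhancements. For $n=1$ this is
Orlov's formula for the projective bundle $\PP(\E)$ (\cite{Orl92}).

We answer the question in the negative. Components of a semiorthogonal
decomposition of $D^b$ are understood to be admissible
(Definition~\ref{def-sod}). Assume $r,n\geq 2$. We prove the following:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\item For any $S$, and {\it any\/} derived enhancements on the two sides,
there is no decomposition \eqref{eq-question} which is local over
$\Sym^n(S)$ (Theorem~\ref{thm-local}).
\item If $S$ is affine, for example $S=\C^2$, there is no decomposition
\eqref{eq-question} at all, for the classical or the standard derived Quot
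scheme (Corollary~\ref{cor-affine}).
\item If $S$ is projective, there is no decomposition \eqref{eq-question}
at all for the classical schemes, and none for the standard derived
schemes when $r,n\geq 4$ (Theorem~\ref{thm-proj}).
\end{enumerate}
Locality is a condition on supports (Definition~\ref{def-local}). It holds
whenever the embedding functors are linear over $\Sym^n(S)$, and hence for
all functors given by correspondences over the symmetric product.
In (a) and (b) the products of Hilbert schemes may be replaced by
arbitrary derived schemes with smooth truncations, and the statements hold
for perfect complexes as well. We do not treat non-local decompositions of
the derived Quot scheme of a projective surface when $r\leq 3$ or
$n\leq 3$.

The classical Quot scheme is singular, and this alone contradicts the
classical form of \eqref{eq-question}. The real question concerns the
derived form, where both sides are singular. We use two obstructions.
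The first one is the line bundle given by the sign character on the
configuration space of $S$. It extends over the Hilbert scheme, while its
class does not extend over the Quot scheme, even in homotopy $K$-theory.
This gives (a) and (b). The second one is the growth rate of
$\Ext$-groups, and gives (c).

Negative $K$-theory was used to obstruct semiorthogonal decompositions of
singular threefolds by Kalck, Pavic and Shinder \cite{KPS}. Our first
obstruction is a version of theirs with supports, and it is insensitive to
derived structures by a theorem of Land and Tamme \cite{LT}. We compute it
by means of the morphism $\Hilb^2(\PP(\E))\to\Quot^2(\E)$ studied by Stark
\cite{Sta}. The passage from coherent to perfect complexes follows Orlov
\cite{Orl06}, and the local computation in the second obstruction goes
back to Tate \cite{Tat}.

Here is the plan of the paper. In \S\ref{sec-quot} we fix conventions and
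recall derived Quot schemes. In \S\ref{sec-local} we introduce local
decompositions and show that locality is automatic for affine surfaces.
We prove (a) and (b) in \S\ref{sec-sign}, and (c) in \S\ref{sec-growth}.

\section{Quot schemes and their derived categories}\label{sec-quot}

\subsection{Derived schemes}

By a {\it derived scheme\/} $\bX$ we mean one whose truncation $X$ is
quasi-projective over $\C$, and such that the sheaves
$\mathcal{H}^i(\OO_{\bX})$ are coherent and vanish for almost all $i$.
We call $\bX$ an {\it enhancement\/} of $X$. The case $\bX=X$ is allowed.
We write
\[
\Perf(\bX)\subset D^b(\bX)\subset\QCoh(\bX)
\]
for the dg categories of perfect, bounded coherent and quasi-coherent
complexes. The last one is the ind-completion of the first. Functors and
natural transformations are taken at the dg level, and $\Hom$ denotes
morphisms in the homotopy category.

A derived scheme is {\it quasi-smooth\/} if its tangent complex
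$\mathbb{T}$ is perfect of amplitude $[0,1]$. Near a closed point $x$, it
is then the derived zero locus of functions $f_1,\dots,f_e$ on a smooth
affine scheme $M$, and we can choose these so that
\begin{equation}\label{eq-minimal}
\dim M=\dim H^0(\mathbb{T}_x),\qquad e=\dim H^1(\mathbb{T}_x),\qquad
f_i\in\mathfrak{m}_x^2 .
\end{equation}

\subsection{Derived Quot schemes}

Throughout the paper $S$ and $\E$ are as in the introduction, and
$r,n\geq 2$. We put
\[
Q:=\Quot^n(\E),\qquad B:=\Sym^n(S),
\]
and let $\pi\colon Q\to B$ be the morphism sending a quotient to its
support cycle. Let $\bQ$ be the standard derived enhancement of $Q$
(\cite{CK,MPR}). Its tangent complex at a point
\[
q=[\,0\to\mathcal{K}\to\E\to\mathcal{F}\to 0\,]
\]
is $\mathrm{RHom}(\mathcal{K},\mathcal{F})$. The same construction for
$\OO_S$ gives the derived Hilbert scheme $\bHilb^m(S)$, whose truncation
is smooth of dimension $2m$ (\cite{Fog}).

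\begin{lem}\label{lem-obs}
The derived scheme $\bQ$ is quasi-smooth, and
$\dim H^1(\mathbb{T}_q)=\dim\End(\mathcal{F})$.
The derived scheme $\bHilb^m(S)$ is quasi-smooth, and $H^1(\mathbb{T})$
has dimension $m$ at every closed point.
\end{lem}
\begin{proof}
Since $\E$ is locally free and $\mathcal{F}$ has finite length, we have
$\Ext^i(\E,\mathcal{F})=0$ for $i>0$. So
$\Ext^i(\mathcal{K},\mathcal{F})\simeq\Ext^{i+1}(\mathcal{F},\mathcal{F})$
for $i>0$. This vanishes for $i>1$. For $i=1$ it is dual to
$\Hom(\mathcal{F},\mathcal{F}\otimes\omega_S)\simeq\End(\mathcal{F})$.
For the Hilbert scheme we have $\mathcal{F}=\OO_\xi$, and
$\End(\OO_\xi)=H^0(\OO_\xi)$ has dimension $m$.
\end{proof}

\subsection{Semiorthogonal decompositions}

\begin{defn}\label{def-sod}
Let $\mathcal{D}$ stand for $D^b$ or $\Perf$.
A decomposition of $\mathcal{D}(\bX)$ into derived schemes
$\bY_1,\dots,\bY_l$ is a sequence of fully faithful functors
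\[
\Phi_j\colon\mathcal{D}(\bY_j)\to\mathcal{D}(\bX)
\]
whose images generate $\mathcal{D}(\bX)$ as a triangulated category, and
such that $\Hom(\Phi_j(-),\Phi_i(-))=0$ for $j>i$.
For $\mathcal{D}=D^b$ we require the images to be admissible in the sense
of \cite{BK}, that is, each $\Phi_j$ has a left adjoint $\Phi_j^L$ and a
right adjoint $\Phi_j^R$.
\end{defn}

Given a decomposition, an object $F$ has a unique and functorial
filtration
\begin{equation}\label{eq-filt}
0=F^{l+1}\to F^l\to\cdots\to F^1=F,\qquad
\mathrm{Cone}(F^{j+1}\to F^j)\simeq\Phi_j(F_j).
\end{equation}
We call the objects $F_j\in\mathcal{D}(\bY_j)$ the {\it components\/} of
$F$.

\begin{lem}[cf.\ \cite{Orl06}]\label{lem-perf}
A decomposition of $D^b(\bX)$ into $\bY_1,\dots,\bY_l$ restricts to a
decomposition of $\Perf(\bX)$ into $\bY_1,\dots,\bY_l$.
\end{lem}
\begin{proof}
An object $F$ of $D^b$ is perfect if and only if for each $G\in D^b$ we
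have $\Hom(F,G[m])=0$ for $m\gg 0$. Indeed, the condition is necessary
because the truncation has finite cohomological dimension. Taking for $G$
the residue field of a closed point, we see that the condition makes the
derived fiber of $F$ at this point bounded, so that $F$ is perfect near
it.

Hence a functor between categories $D^b$ preserves perfect complexes as
soon as it has a right adjoint. This applies to $\Phi_j$ and to
$\Phi_j^L$. In \eqref{eq-filt} we have $F_j=\Phi_j^L(F^j)$, since
$\Hom(F^{j+1},\Phi_j(-))=0$. So if $F^j$ is perfect, then $F_j$,
$\Phi_j(F_j)$ and $F^{j+1}$ are perfect. By induction on $j$, all
components of a perfect complex are perfect.
\end{proof}

\section{Local decompositions}\label{sec-local}

\subsection{Locality over the symmetric product}

For a closed subset $Z\subset X$, let $\Perf_Z(\bX)$ be the category of
perfect complexes supported on $Z$.

\begin{defn}\label{def-local}
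Let $\bX$ be an enhancement of $Q$. A decomposition of $\Perf(\bX)$ into
$\bY_1,\dots,\bY_l$ is local if for every closed subset $Z\subset B$ there
are closed subsets $Z_j\subset Y_j$ such that
\[
F\in\Perf_{\pi^{-1}(Z)}(\bX)\iff
F_j\in\Perf_{Z_j}(\bY_j)\ \text{for all $j$}
\]
holds for all $F\in\Perf(\bX)$. A decomposition of $D^b(\bX)$ is local if
its restriction to $\Perf(\bX)$ is local.
\end{defn}

\begin{prop}\label{prop-linear}
Suppose that we have an enhancement $\bB$ of $B$, a morphism $\bX\to\bB$
extending $\pi$ and morphisms $\bY_j\to\bB$, such that the functors
$\Phi_j$ are $\Perf(\bB)$-linear. Then the decomposition is local.
\end{prop}
\begin{proof}
Passing to ind-completions of the categories of perfect complexes, we get
$\QCoh(\bB)$-linear functors $\QCoh(\bY_j)\to\QCoh(\bX)$. They are fully
faithful and their images are semiorthogonal. Let $\OO'\in\QCoh(\bB)$ be
the direct image of the structure sheaf of the open complement of $Z$.
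Tensoring \eqref{eq-filt} with $\OO'$, we obtain a filtration of
$F\otimes\OO'$ with factors $\Phi_j(F_j\otimes\OO')$. By
semiorthogonality, $F\otimes\OO'$ vanishes if and only if all
$F_j\otimes\OO'$ vanish. So we can take for $Z_j$ the inverse image of
$Z$.
\end{proof}

\subsection{Affine surfaces}

\begin{lem}\label{lem-nilp}
Let $\eta$ be a natural endomorphism of the identity functor of
$\Perf(\bY)$, and let $h\in H^0(\bY,\OO_{\bY})$ be its value on
$\OO_{\bY}$. For $G\in\Perf(\bY)$, the endomorphism $\eta_G$ is nilpotent
if and only if $G$ is supported on the zero set of $h$.
\end{lem}
\begin{proof}
We extend $\eta$ to $\QCoh(\bY)$. Let $y$ be a point of the scheme $Y$,
not necessarily closed. The endomorphism ring of the residue field
$\kappa(y)$ in $\QCoh(\bY)$ is $\kappa(y)$. By naturality with respect to
$\OO_{\bY}\to\kappa(y)$, the transformation $\eta$ acts on $\kappa(y)$ by
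$h(y)$. The space $\Hom(G,\kappa(y)[i])$ is dual to
$H^{-i}(G\otimes\kappa(y))$. Using naturality again, we see that $\eta_G$
acts on the cohomology of the fiber $G\otimes\kappa(y)$ by $h(y)$.

Let $G[\eta^{-1}]$ be the colimit of
$G\xrightarrow{\eta}G\xrightarrow{\eta}\cdots$. Its fiber at $y$ vanishes
if and only if $h(y)=0$ or $y$ is outside of the support of $G$.
An object of $\QCoh(\bY)$ is zero if all its fibers are zero. This is
\cite[Lemma 2.12]{Nee} when $\bY=Y$, and the general case follows because
$\OO_{\bY}$ has a finite filtration by shifts of $\OO_Y$-modules.
Finally, since $G$ is compact, $G[\eta^{-1}]=0$ if and only if $\eta_G$ is
nilpotent.
\end{proof}

\begin{prop}\label{prop-affine}
Assume that $S$ is affine, and let $\bX$ be $Q$ or $\bQ$. Then every
decomposition of $\Perf(\bX)$ or of $D^b(\bX)$ is local.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-perf} it is enough to consider $\Perf(\bX)$.
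The condition in Definition~\ref{def-local} is preserved by finite
intersections. Since $B$ is affine, we may assume that $Z$ is the zero set
of a single function $g\in\C[B]$.

In characteristic zero the algebra $\C[B]$ is generated by the functions
\[
s_1+\cdots+s_n\mapsto f(s_1)+\cdots+f(s_n)\qquad(f\in\C[S]).
\]
The direct image of the universal quotient is a vector bundle of rank $n$
on $\bX$, and $f$ acts on it. The trace of this action is an element of
$H^0(\bX,\OO_{\bX})$, which takes the same values as the pull-back of the
function above. Hence there is $\tilde g\in H^0(\bX,\OO_{\bX})$ whose zero
set is $\pi^{-1}(Z)$.

Multiplication by $\tilde g$ is a natural endomorphism $\eta$ of the
identity of $\Perf(\bX)$. Since $\Phi_j$ is fully faithful, $\eta$ induces
a natural endomorphism $\eta^j$ of the identity of $\Perf(\bY_j)$. Let
$Z_j\subset Y_j$ be the zero set of its value on the structure sheaf.
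By naturality $\eta$ acts on the filtration \eqref{eq-filt}, so the
functor $F\mapsto F_j$ sends $\eta_F$ to $\eta^j_{F_j}$.

Now we apply Lemma~\ref{lem-nilp} to $\bX$ and to $\bY_j$. If $F$ is
supported on $\pi^{-1}(Z)$, then $\eta_F$ is nilpotent. So
$\eta^j_{F_j}$ is nilpotent and $F_j$ is supported on $Z_j$. Conversely,
if each $F_j$ is supported on $Z_j$, then $\eta$ is nilpotent on each
$\Phi_j(F_j)$. So these objects, and hence $F$, are supported on
$\pi^{-1}(Z)$.
\end{proof}

\section{The sign line bundle}\label{sec-sign}

\subsection{Defect groups}

Let $\KH$ denote Weibel's homotopy $K$-theory, regarded as an invariant of
small dg categories. We write $\KH(\bX):=\KH(\Perf(\bX))$. We use the
following facts:
\begin{itemize}
\item[(K1)] $\KH$ is a localizing invariant (\cite[\S3]{LT}). That is, an
exact sequence of categories gives a long exact sequence of the groups
$\KH_i$ ($i\in\mathbb{Z}$). In particular, $\KH_i$ of a semiorthogonal
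decomposition is the direct sum of $\KH_i$ of its components.
\item[(K2)] For a closed subset $Z\subset X$, the sequence
$\Perf_Z(\bX)\to\Perf(\bX)\to\Perf(\bX\setminus Z)$ is exact
(\cite{TT}, \cite[\S9.6]{Lur}).
\item[(K3)] The restriction $\KH(\bX)\to\KH(X)$ is an equivalence. For
affine $\bX$ this is \cite[Proposition 3.14]{LT}. The general case follows
by the Mayer-Vietoris sequences given by (K1) and (K2).
\item[(K4)] If $X$ is smooth, then the natural map $K(X)\to\KH(X)$ is an
equivalence (\cite{Wei}).
\end{itemize}

\begin{defn}
For a scheme $X$ and a closed subset $Z\subset X$, we define the defect
group by
\[
\delta(X,Z):=\mathrm{coker}\bigl(\KH_0(X)\to\KH_0(X\setminus Z)\bigr).
\]
\end{defn}

If $X$ is smooth, then $\delta(X,Z)=0$. This follows from (K4), because
every coherent sheaf on $X\setminus Z$ extends to $X$.

\begin{lem}\label{lem-additive}
Let $\bX$ be an enhancement of $Q$, and suppose that $\Perf(\bX)$ has a
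local decomposition into $\bY_1,\dots,\bY_l$. With the notation of
Definition~\ref{def-local} we have
\[
\delta(Q,\pi^{-1}(Z))\simeq\bigoplus_{j=1}^l\delta(Y_j,Z_j).
\]
\end{lem}
\begin{proof}
For any derived scheme $\bY$ and any closed subset $W\subset Y$, the facts
(K1), (K2) and (K3) give
\[
\delta(Y,W)\simeq
\ker\bigl(\KH_{-1}(\Perf_W(\bY))\to\KH_{-1}(\Perf(\bY))\bigr).
\]
By locality, the functors $\Phi_j$ give a semiorthogonal decomposition of
$\Perf_{\pi^{-1}(Z)}(\bX)$ with components $\Perf_{Z_j}(\bY_j)$. Hence
they induce a commutative diagram
\[
\begin{array}{ccc}
\bigoplus_j\KH_{-1}(\Perf_{Z_j}(\bY_j)) & \longrightarrow &
\bigoplus_j\KH_{-1}(\Perf(\bY_j))\\[2pt]
\downarrow & & \downarrow\\[2pt]
\KH_{-1}(\Perf_{\pi^{-1}(Z)}(\bX)) & \longrightarrow &
\KH_{-1}(\Perf(\bX))
\end{array}
\]
whose vertical arrows are isomorphisms by (K1). We get the claim by taking
the kernels of the horizontal arrows.
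\end{proof}

\subsection{A test family}\label{subsec-test}

Let $Z_{\mathrm{disc}}\subset B$ be the set of cycles with a multiple
point. We put $B^\circ:=B\setminus Z_{\mathrm{disc}}$ and
$Q^\circ:=\pi^{-1}(B^\circ)$. The sign character of the
$\mathfrak{S}_n$-covering of $B^\circ$ by ordered configurations defines a
line bundle on $B^\circ$. Let $\varepsilon$ be its pull-back to $Q^\circ$.

We fix distinct points $s_3,\dots,s_n\in S$ and surjections
$\E\to\OO_{s_i}$, and put $S':=S\setminus\{s_3,\dots,s_n\}$. Let
$p\colon P\to S'$ be the bundle of rank one quotients of $\E|_{S'}$, and
\[
T:=\Hilb^2(P).
\]
This is a smooth connected variety of dimension $2r+2$. It contains the
smooth irreducible divisor $\Delta$ of non-reduced subschemes, and the
closed subset $W$ of subschemes contained in a fiber of $p$. We have
\begin{equation}\label{eq-codim}
\dim W=2+2(r-1)=\dim T-2.
\end{equation}
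The universal subscheme $\sigma\colon\Xi\to T$ is the blow-up of
$P\times P$ along the diagonal, and is a double covering branched along
$\Delta$. So the line bundle $\lambda:=\det\sigma_*\OO_\Xi$ satisfies
\begin{equation}\label{eq-square}
\lambda^{\otimes 2}\simeq\OO_T(-\Delta).
\end{equation}

\begin{lem}[cf.\ \cite{Sta}]\label{lem-test}
There is a morphism $\varphi\colon T\to Q$ given by
\[
\xi\mapsto
\bigl[\,\E\to p_*\OO_\xi(1)\oplus\OO_{s_3}\oplus\cdots\oplus\OO_{s_n}\bigr].
\]
It has the following properties.
\begin{enumerate}
\item[\textup{(1)}] The open subset $T^\circ:=\varphi^{-1}(Q^\circ)$ is
$T\setminus(\Delta\cup W)$, and we have
$\varphi^*\varepsilon\simeq\lambda|_{T^\circ}$.
\item[\textup{(2)}] There is a morphism $\gamma\colon\PP^1\to T$ such that
$\varphi\circ\gamma$ is constant and $\deg\gamma^*\lambda=-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The sheaves $p_*\OO_\xi(1)$ form a flat family over $T$, since $\sigma$ is
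finite and flat. We check that $\E\to p_*\OO_\xi(1)$ is surjective. As
$\xi$ has length two, either $p|_\xi$ is a closed embedding or $\xi$ is
contained in a fiber. In the first case the claim follows from the
surjectivity of $p^*\E\to\OO_P(1)$. In the second case it follows because
$\OO(1)$ is very ample on the fiber. Thus $\varphi$ is well defined.

The support cycle of $\varphi(\xi)$ is reduced exactly when $\xi$ consists
of two points in different fibers. This gives the description of
$T^\circ$. The $\mathfrak{S}_n$-covering of $B^\circ$ pulls back to the
one induced from the \'etale double covering $\sigma$ of $T^\circ$. The
sign line bundle of an \'etale double covering is the determinant of the
direct image of the structure sheaf. This proves (1).

Since $r\geq 2$, we can take a line $\ell$ in a fiber $p^{-1}(s)$. Choose
a morphism $f\colon\ell\to\PP^1$ of degree two, and define $\gamma$ by
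$\gamma(t)=f^{-1}(t)$. For every subscheme $\xi\subset\ell$ of length two,
the restriction $H^0(\OO_\ell(1))\to H^0(\OO_\xi(1))$ is an isomorphism.
So $\E\to p_*\OO_{\gamma(t)}(1)$ is the quotient
$\E\to H^0(\OO_\ell(1))\otimes\OO_s$, which does not depend on $t$.
On the other hand, $f_*\OO_\ell$ has rank $2$ and Euler characteristic
$1$. Hence $\gamma^*\lambda=\det f_*\OO_\ell$ has degree $-1$.
\end{proof}

\subsection{Non-existence of local decompositions}

\begin{prop}\label{prop-sign}
The class of $\varepsilon$ in $\delta(Q,\pi^{-1}(Z_{\mathrm{disc}}))$ is
not zero.
\end{prop}
\begin{proof}
Suppose that $x\in\KH_0(Q)$ restricts to $[\varepsilon]$. Since $T$ is
smooth, $\varphi^*x$ is an element of $K_0(T)$ by (K4). Let $L$ be its
determinant. By Lemma~\ref{lem-test} (1) we have
$L|_{T^\circ}\simeq\lambda|_{T^\circ}$. By \eqref{eq-codim}, the only
divisor contained in $T\setminus T^\circ$ is $\Delta$. So
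\eqref{eq-square} gives
\[
L\simeq\lambda\otimes\OO_T(m\Delta)\simeq\lambda^{\otimes(1-2m)}
\]
for some integer $m$. Hence $\deg\gamma^*L=2m-1$ is odd.

On the other hand, $\varphi\circ\gamma$ factors through
$\mathrm{Spec}\,\C$. So $\gamma^*\varphi^*x$ is a multiple of
$[\OO_{\PP^1}]$, and $\deg\gamma^*L=0$. This is a contradiction.
\end{proof}

In particular $Q$ is singular, as is well known. We can now prove our
first theorem.

\begin{thm}\label{thm-local}
Let $S$ be a smooth connected quasi-projective surface, let $r,n\geq 2$,
and let $\bX$ be any enhancement of $\Quot^n(\E)$. Then neither $D^b(\bX)$
nor $\Perf(\bX)$ has a local decomposition into derived schemes with
smooth truncations. In particular, there is no $\Sym^n(S)$-linear
decomposition into enhancements of products of Hilbert schemes of points
on $S$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem-perf} we may assume that we have a local decomposition
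of $\Perf(\bX)$. The defect groups of the smooth schemes $Y_j$ vanish.
By Lemma~\ref{lem-additive} we get
$\delta(Q,\pi^{-1}(Z_{\mathrm{disc}}))=0$, which contradicts
Proposition~\ref{prop-sign}. The last assertion follows from
Proposition~\ref{prop-linear}.
\end{proof}

Combining this with Proposition~\ref{prop-affine}, we get the following:

\begin{cor}\label{cor-affine}
Assume that $S$ is affine and $r,n\geq 2$. Then none of the categories
\[
D^b(Q),\quad\Perf(Q),\quad D^b(\bQ),\quad\Perf(\bQ)
\]
has a decomposition into derived schemes with smooth truncations.
\end{cor}

\begin{rem}
\begin{enumerate}
\item[\textup{(1)}] If $S$ is a curve, then $W$ is a second divisor in
$T\setminus T^\circ$, and the parity argument does not apply. This agrees
with the theorem of Toda.
\item[\textup{(2)}] The obstruction depends on the birational model. The
stack $[\PP(\E)^n/\mathfrak{S}_n]$ is isomorphic to $Q$ over $B^\circ$.
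For projective $S$, its derived category does have a decomposition with
the components in \eqref{eq-question}, by Orlov's formula \cite{Orl92},
Koseki's theorem on symmetric products of decompositions \cite{Kos} and
the McKay correspondence \cite{BKR,Hai}.
\end{enumerate}
\end{rem}

\section{Growth of Ext-groups}\label{sec-growth}

In this section we make no locality assumption.

\subsection{Products of derived Hilbert schemes}

\begin{prop}\label{prop-upper}
Assume that $S$ is projective, and let
\[
\bY=\bHilb^{n_1}(S)\times\cdots\times\bHilb^{n_r}(S),\qquad
n_1+\cdots+n_r=n.
\]
For any $F,G\in D^b(\bY)$ we have
\[
\dim\Hom(F,G[m])=O(m^{3n-1})\qquad(m\to\infty).
\]
\end{prop}
\begin{proof}
The truncation $Y$ is smooth and projective of dimension $2n$. Take a
presentation \eqref{eq-minimal} at a closed point of $Y$. We have
$\dim M=2n$, and $e=n$ by Lemma~\ref{lem-obs}. So $Y=M$ near this point,
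and the functions $f_i$ vanish identically. Therefore
$N:=\mathcal{H}^{-1}(\OO_{\bY})$ is a vector bundle of rank $n$ on $Y$,
and $\OO_{\bY}$ is locally the exterior algebra on $N[1]$ with zero
differential.

Let $i\colon Y\to\bY$ be the inclusion. By the local description, the
cohomology algebra of $\OO_Y\otimes_{\OO_{\bY}}\OO_Y$ is the symmetric
algebra on its part of degree $-2$, which is $N$. Hence for a vector
bundle $A$ on $Y$ we have
\[
\mathcal{H}^{-2j}(i^*i_*A)\simeq A\otimes\Sym^jN\qquad(j\geq 0),
\]
and the other cohomology sheaves vanish. Let $A'$ be another vector
bundle. By adjunction and the hypercohomology spectral sequence, we get
\begin{equation}\label{eq-ss}
\dim\Hom(i_*A,i_*A'[m])\leq
\sum_{\substack{k+2j=m\\ 0\leq k\leq 2n}}
\dim H^k(Y,A^\vee\otimes A'\otimes\Sym^jN^\vee).
\end{equation}
The groups on the right are the cohomology groups of a fixed vector bundle
twisted by $\OO(j)$ on the projective bundle $\PP(N^\vee)$, which has
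dimension $3n-1$. For a coherent sheaf $\mathcal{G}$ and an arbitrary line
bundle $L$ on a projective variety of dimension $d$, we have
$\dim H^k(\mathcal{G}\otimes L^{\otimes j})=O(j^d)$
(\cite[Example 1.2.33]{Laz}). So the right hand side of \eqref{eq-ss} is
$O(m^{3n-1})$.

An object of $D^b(\bY)$ is an iterated extension of shifts of its
cohomology sheaves. These are coherent sheaves on $Y$, and have finite
resolutions by vector bundles on $Y$. So the objects $i_*A$ generate
$D^b(\bY)$ as a triangulated category. The estimate is preserved by shifts
and cones in each variable, and the claim follows.
\end{proof}

\subsection{Points of the derived Quot scheme}

\begin{lem}[cf.\ \cite{Tat}]\label{lem-tate}
Let $x$ be a closed point of a quasi-smooth derived scheme. Put
$d=\dim H^0(\mathbb{T}_x)$ and $e=\dim H^1(\mathbb{T}_x)$. Then we have
\[
\sum_{m\geq 0}\dim\Hom(\kappa(x),\kappa(x)[m])\,z^m
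=\frac{(1+z)^d}{(1-z^2)^e}.
\]
\end{lem}
\begin{proof}
We use the presentation \eqref{eq-minimal}. Let $R=\OO_{M,x}$, and let
$x_1,\dots,x_d$ be a regular system of parameters. The local ring of the
derived scheme is the Koszul algebra $A=R[\xi_1,\dots,\xi_e]$, where
$\deg\xi_i=-1$ and $\partial\xi_i=f_i$. Write $f_i=\sum_jc_{ij}x_j$ with
$c_{ij}\in\mathfrak{m}_x$. We adjoin to $A$ variables $u_1,\dots,u_d$ of
degree $-1$ and $v_1,\dots,v_e$ of degree $-2$, with
\[
\partial u_j=x_j,\qquad \partial v_i=\xi_i-\sum_jc_{ij}u_j .
\]
If we use the elements $\partial v_i$ as variables in place of $\xi_i$,
then $A[u,v]$ becomes the tensor product of the Koszul resolution $R[u]$
of $\C$ and of the algebra $\C[\partial v,v]$, which is quasi-isomorphic
to $\C$. So $A[u,v]$ is a semi-free resolution of $\C$ over $A$. The
differential of $A[u,v]\otimes_A\C=\C[u,v]$ is zero, and the formula
follows.
\end{proof}

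\begin{lem}\label{lem-point}
If $r,n\geq 4$, then there is a closed point $q\in Q$ such that
$\dim H^1(\mathbb{T}_q)>3n$.
\end{lem}
\begin{proof}
Write $n=ar+b$ with $0\leq b<r$. We set $\mu_i=a+1$ for $1\leq i\leq b$
and $\mu_i=a$ for $b<i\leq r$. Take local coordinates $(x,y)$ at a point
$s\in S$ and a trivialization of $\E$ near $s$. Let $q$ be the quotient
\[
\E\to\mathcal{F}:=\bigoplus_{i=1}^r\OO_{S,s}/(x^{\mu_i},y).
\]
By Lemma~\ref{lem-obs} we have
\[
\dim H^1(\mathbb{T}_q)=\dim\End(\mathcal{F})
=\sum_{i,j}\min(\mu_i,\mu_j)=ar^2+b^2 .
\]
Hence $\dim H^1(\mathbb{T}_q)-3n=ar(r-3)+b(b-3)$. If $a\geq 1$, the first
term is at least $4$ and the second is at least $-2$. If $a=0$, then
$b=n\geq 4$ and the second term is positive.
\end{proof}

\subsection{Non-existence of arbitrary decompositions}

\begin{thm}\label{thm-proj}
\begin{enumerate}
\item[\textup{(1)}] For any $S$ and any $r,n\geq 2$, neither $D^b(Q)$ nor
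$D^b(\bQ)$ has a decomposition into products of classical Hilbert schemes
of points on $S$.
\item[\textup{(2)}] Assume that $S$ is projective and $r,n\geq 4$. Then
$D^b(\bQ)$ has no decomposition into derived schemes of the form
\[
\bHilb^{n_1}(S)\times\cdots\times\bHilb^{n_r}(S)\qquad(n_1+\cdots+n_r=n),
\]
in any order and with any multiplicities.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that we have a decomposition. For an object $F$, the filtration
\eqref{eq-filt} and adjunction give
\begin{equation}\label{eq-bound}
\dim\Hom(F,F[m])\leq\sum_j\dim\Hom\bigl(F_j,\Phi_j^R(F)[m]\bigr).
\end{equation}
We apply this to $F=\kappa(q)$ for a closed point $q\in Q$.

In the situation of (1) the schemes $\bY_j$ are smooth, so the right hand
side of \eqref{eq-bound} vanishes for $m\gg 0$. For $\bQ$ this contradicts
Lemmas~\ref{lem-obs} and \ref{lem-tate}. For $Q$ it implies that all local
rings of $Q$ are regular, which contradicts Proposition~\ref{prop-sign}.

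In the situation of (2) the right hand side of \eqref{eq-bound} is
$O(m^{3n-1})$ by Proposition~\ref{prop-upper}. Take $q$ as in
Lemma~\ref{lem-point}, and put $e=\dim H^1(\mathbb{T}_q)$.
By Lemma~\ref{lem-tate} we have
\[
\dim\Hom(\kappa(q),\kappa(q)[2m])\geq\binom{m+e-1}{e-1}.
\]
This is a polynomial in $m$ of degree $e-1\geq 3n$, and we get a
contradiction.
\end{proof}

\end{document}
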